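# An Osgood criterion for stochastic flows, its sharpness, and the noise threshold of the Lorenz system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cox, Hutzenthaler and Jentzen proved local Lipschitz continuity in the initial value and strong completeness for SDEs under an exponential Lyapunov inequality with a linear right-hand side. We replace the linear function by any Osgood function and recover their estimate, with its constant, as a special case. For bounded noise this gives a necessary and sufficient integral test on the growth of the local Lipschitz constants. For the stochastic Lorenz system we show that the critical growth exponent of the noise is 3/4. This answers their question on globally Lipschitz noise in the negative.

## 1. Introduction

Consider
$$dX_t=\mu(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=x,$$
on an open set $O\subset\mathbb R^d$, with continuous coefficients and an $m$-dimensional Brownian motion $W$. As in [CHJ], a continuous adapted $O$-valued solution $X^x$ is given for each $x\in O$. For the concrete equations below it exists by Khasminskii's test.

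The equation is *strongly complete* if $(t,x)\mapsto X^x_t$ has a continuous modification. Locally Lipschitz coefficients on $\mathbb R^d$ always generate a continuous local flow, defined up to explosion [Ku, Theorem 4.7.1]. Strong completeness then means that almost surely no initial point explodes.

Write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\mathbb P)}$. Let $\mathcal G$ be the generator, and define $\bar{\mathcal G},\bar G$ by $dV(X^x,X^y)=\bar{\mathcal G}V\,dt+\bar GV\,dW$. Put
$$\mathcal EU=\mathcal GU+\tfrac12|\sigma^*\nabla U|^2,\qquad 
\Lambda_rV=\frac{\bar{\mathcal G}V}{V}+\frac{(r-1)|\bar GV|^2}{2V^2}\quad\text{on }\{V>0\}.$$
Call $V\in C^2(O^2,[0,\infty))$ *admissible* if $\bar{\mathcal G}V=0$ on $\{V=0\}$ and $|\bar GV|\le CV$ on each compact set. Call it *quadratic* if $V\ge c|x-y|^2$ on $O^2$ for some $c>0$, and $V\le C|x-y|^2$ on each compact set.

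### 1.1 Previous results

For finite exponents, [CHJ, Theorem 1.1] reads as follows. Let $V$ be admissible, let $U_0,U_1\in C^2$ and $\bar U\in C$ be nonnegative, let $\alpha_i,\beta_i,c\ge0$, and let $1/p=1/r+1/q_0+1/q_1$. Suppose
$$\begin{gathered}\mathcal EU_0\le\alpha_0U_0+\beta_0,\qquad \mathcal EU_1+\bar U\le\alpha_1U_1+\beta_1,\\ 
\Lambda_rV(x,y)\le c+\frac{U_0(x)+U_0(y)}{2q_0Te^{\alpha_0T}}+\frac{\bar U(x)+\bar U(y)}{2q_1e^{\alpha_1T}}.\end{gathered}\tag{1.1}$$
Then
$$\|V(X^x_T,X^y_T)\|_p\le V(x,y)\exp\Big(cT+\sum_{i=0}^1\frac{2\beta_iT+U_i(x)+U_i(y)}{2q_i}\Big).\tag{1.2}$$
Strong completeness is deduced from such estimates by Kolmogorov's theorem.

Related criteria appear in [Li, FIZ, Zh], and later refinements in [SS, HHM]. All rest on exponential integrability of the local Lipschitz or monotonicity constant along a trajectory. For bounded noise and $\langle x,\mu(x)\rangle\le C\langle x\rangle^2$, they reach $\|D\mu\|+\|D\sigma\|^2=O(|x|^2)$. The pathwise criteria of [LY] instead restrict the size of the drift.

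In the other direction, Li and Scheutzow [LS] showed that bounded smooth coefficients do not suffice, without quantifying the growth of the derivatives. Recently Chemnitz, Engel and Scheutzow [CES] studied the planar equation
$$dX=-X\,dt+f(|X|)X^\perp dt+dW.\tag{1.3}$$
Using a criterion based on tracking balls, they proved strong completeness when
$$\int^\infty\Big(1\vee\sup_{[0,s]}|f'|\Big)^{-1/3}ds=\infty,\tag{1.4}$$
and they proved the converse for regular $f$. In their counterexamples $\|D\mu\|$ grows faster than $|x|^4$.

For the Lorenz system, [CHJ, Section 4.4] treats bounded Lipschitz noise. It asks whether the Lipschitz estimate and strong completeness persist for unbounded globally Lipschitz noise. I know of no earlier answer.

### 1.2 New results

Call $U:[0,T]\times O\to[0,\infty)$ *tame* if for every $\varepsilon>0$ there is $c_\varepsilon>0$ such that
$$U(t,x)\le j/2,\quad U(t,y)\ge j\ge1\quad\Longrightarrow\quad|x-y|\ge c_\varepsilon e^{-\varepsilon j}.$$
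On a convex domain it suffices that $|\nabla U|\le C_\varepsilon e^{\varepsilon U}$ for every $\varepsilon>0$.

**Theorem 1.** *Let $T,q,r\in(0,\infty)$ and $1/p=1/q+1/r$. Let $V$ be admissible, and let $U\in C^{1,2}$ and $H\in C$ be nonnegative functions on $[0,T]\times O$. Let $g:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing. Assume*
$$\partial_tU+\mathcal EU+H\le g(U),\qquad \Lambda_rV(x,y)\le\frac{H(t,x)+H(t,y)}{2q},\qquad\int_0^\infty\frac{du}{1+g(u)}=\infty.\tag{1.5}$$
*Let $K\subset O$ be a compact set that can be covered by $O(\varepsilon^{-d_0})$ balls of radius $\varepsilon$, where $d_0\ge1$. (The choice $d_0=d$ always works.) If $g$ is unbounded, assume also that*
$$V\text{ is quadratic},\qquad U\text{ is tame},\qquad 2p>d_0.\tag{1.6}$$

*(a) There is a finite random variable $\Xi\in[0,T\sup g]$ such that, for all $x,y\in K$ and all stopping times $\tau\le T$,*
$$\big\|e^{-\Xi/q}\,V(X^x_\tau,X^y_\tau)\big\|_p\le V(x,y)\exp\frac{U(0,x)+U(0,y)}{2q}.\tag{1.7}$$
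*For $p'<p$ the same bound holds for $\|e^{-\Xi/q}\sup_{t\le T}V(X^x_t,X^y_t)\|_{p'}$, with the extra factor $(1-p'/p)^{-1/p'}$.*

*(b) Under (1.6), $X$ has a continuous modification $[0,T]\times K\to\overline O$.*

*(c) Suppose $O=\mathbb R^d$ with $d\ge2$, the coefficients are locally Lipschitz, and (1.6) holds with $d_0=d-1$. Then almost surely no initial point explodes by time $T$.*

**Theorem 1 contains (1.2).** Given (1.1), put $1/q=1/q_0+1/q_1$ and
$$w_0=\frac q{q_0}\Big(1-\frac tT\Big)e^{-\alpha_0t},\qquad w_1=\frac q{q_1}e^{-\alpha_1t},$$
$$U=w_0U_0+w_1U_1+q(T-t)\Big(c+\frac{\beta_0}{q_0}+\frac{\beta_1}{q_1}\Big),\qquad 
H=q\Big(c+\frac{U_0}{q_0Te^{\alpha_0T}}+\frac{\bar U}{q_1e^{\alpha_1T}}\Big).$$
Since $w_0+w_1\le1$, convexity gives $\mathcal EU\le w_0\mathcal EU_0+w_1\mathcal EU_1$. So (1.5) holds with $g=0$. Then $\Xi=0$, and (1.7) with $\tau=T$ is exactly (1.2).

The new range is superlinear $g$, such as $u\log u$ or $u\log u\log\log u$ for large $u$. There (1.7) says that the Lipschitz estimate holds for all $x,y\in K$ under a single probability measure equivalent to $\mathbb P$. The weight cannot be dropped (Remark 5).

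To state sharpness, call an SDE with smooth coefficients *explosive* if for all $T,\varepsilon>0$ there is a smooth compact arc $\Gamma$ such that, with probability at least $1-\varepsilon$, some point of $\Gamma$ explodes by time $T$.

An explosive SDE is not strongly complete. Moreover $x\mapsto X^x\in L^p(\mathbb P;C([0,T],\mathbb R^d))$ is not locally Lipschitz for any $T>0$ and $p>1$, even with a weight as in (1.7). Otherwise Kolmogorov's theorem on $\Gamma$ would make the trajectories from $\Gamma$ almost surely uniformly bounded.

**Theorem 2.** *Let $L:[0,\infty)\to[1,\infty)$ be any nondecreasing function. Consider the SDEs on $\mathbb R^d$ with smooth coefficients satisfying, for some $C$,*
$$\|\sigma(x)\|\le C,\qquad\langle x,\mu(x)\rangle\le C\langle x\rangle^2,\qquad\|D\mu(x)\|+\|D\sigma(x)\|^2\le C\,L(|x|)^2.\tag{1.8}$$

*(a) If $\int^\infty ds/L(s)=\infty$, all of them are strongly complete.*

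*(b) If $\int^\infty ds/L(s)<\infty$, one of them, with $d=m=3$, is explosive.*

Thus derivative growth $|x|^2\log^2|x|$ is always allowed, and $|x|^2\log^{2+\varepsilon}|x|$ is not.

Now let $\lambda_1>0$ and $\lambda_2,\lambda_3\in\mathbb R$, and take the Lorenz drift
$$\mu(x)=\big(\lambda_1(x_2-x_1),\ \lambda_2x_1-x_2-x_1x_3,\ x_1x_2-\lambda_3x_3\big).$$
Say that $\sigma\in C^1$ has *order* $\gamma\in(0,1]$ if $\|D\sigma(x)\|\le C\langle x\rangle^{\gamma-1}$. Such a $\sigma$ is globally Lipschitz and is $O(\langle x\rangle^\gamma)$.

**Theorem 3.** *(a) If $\sigma$ has order $\gamma\le3/4$, the stochastic Lorenz equation is strongly complete. If $\gamma<3/4$, then $x\mapsto X^x\in L^p(\mathbb P;C([0,T],\mathbb R^3))$ is locally Lipschitz for all $T,p\in(0,\infty)$.*

*(b) For every $\gamma\in(3/4,1]$ there is a smooth $\sigma:\mathbb R^3\to\mathbb R^{3\times3}$ of order $\gamma$ for which the equation is explosive.*

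The noise in (b) is nonlinear. I do not settle the case of linear $\sigma$.

**Sources of ideas.** Step 1 of Section 2 is the computation of [CHJ]. For chaining applied to flows see [Sch]. The reduction to spheres in Theorem 1(c) is due to Li [Li]. Selecting the points favoured by the noise goes back to [CSS] and is used in [LS, CES]. Section 4 also uses Ważewski's principle, path stretching as in [KY], and the Doss–Sussmann representation. The pendulum limit of the Lorenz system is classical [Sp].

## 2. Proof of Theorem 1

The proof compares a whole net of trajectories with one moving barrier. The barrier rises so fast that the accumulated stretching is a small fraction of its height. The Osgood condition keeps it finite.

**Step 1: one and two trajectories.** Write $V_t=V(X^x_t,X^y_t)$, and set
$$A^x_t=\int_0^tg(U(s,X^x_s))\,ds,\qquad I^x_t=\int_0^tH(s,X^x_s)\,ds,$$
$$E^x_t=\exp\big(U(t,X^x_t)+I^x_t-A^x_t\big),\qquad F_t=V_t^r\,e^{-r(I^x_t+I^y_t)/(2q)}.$$
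By Itô's formula and (1.5), $E^x$ is a nonnegative local supermartingale. Hence $\mathbb EE^x_\tau\le e^{U(0,x)}$ for stopping times $\tau\le T$.

On a compact set, admissibility and (1.5) give, for $0<\varepsilon\le1$,
$$\bar{\mathcal G}(V+\varepsilon)^r\le r\,\frac{H(t,x)+H(t,y)}{2q}\,(V+\varepsilon)^r+C\varepsilon^{\min(r,1)}.$$
Localizing, letting $\varepsilon\to0$ and using Fatou's lemma, we get $\mathbb EF_\tau\le V(x,y)^r$.

Since $U\ge0$,
$$S_t:=V_t\,e^{-(A^x_t+A^y_t)/(2q)}\le F_t^{1/r}(E^x_tE^y_t)^{1/(2q)}.$$
Hölder's inequality therefore gives
$$\|S_\tau\|_p\le B:=V(x,y)\,e^{(U(0,x)+U(0,y))/(2q)}.\tag{2.1}$$
Stopping when $S$ reaches a level $v$ gives $\mathbb P(\sup_tS_t\ge v)\le(B/v)^p$. Hence
$$\|\sup\nolimits_{t\le T}S_t\|_{p'}\le(1-p'/p)^{-1/p'}B\qquad(p'<p).\tag{2.2}$$
If $g$ is bounded, (a) follows with $\Xi=T\sup g$. From now on assume (1.6).

**Step 2: nets.** Let $D_0\subset D_1\subset\cdots$ be maximal $2^{-n}$-separated subsets of $K$, so that $|D_n|\le C2^{d_0n}$. Give each point of $D_{n+1}$ a parent in $D_n$ within distance $2^{-n}$. For $x\in D_N$ and $n<N$, let $\pi_nx\in D_n$ be the ancestor of $x$.

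Suppose $\|Y^x-Y^y\|_{2p}\le B_0|x-y|$ on $D_N$. Summing over the links of each generation gives
$$\Big\|\max_{x\in D_N}|Y^x-Y^{\pi_nx}|\Big\|_{2p}\le\sum_{l\ge n}|D_{l+1}|^{1/(2p)}B_02^{-l}\le CB_0\,2^{-n(1-d_0/(2p))}.\tag{2.3}$$

**Step 3: the barrier.** Fix $\varepsilon\in(0,1/8]$ with
$$\varepsilon(2p+p/q)<\frac{2p-d_0}{4d_0}.\tag{2.4}$$
For an integer $u_0>\max_KU(0,\cdot)$, let $u$ solve $u'=(1+g(u))/\varepsilon$ with $u(0)=u_0$. By (1.5), $u$ is finite for all time. Put
$$\tau=\inf\{t\le T:\max_{x\in D_N}U(t,X^x_t)\ge u(t)\},\qquad \Omega_j=\{\tau\le T,\ j\le u(\tau)<j+1\},$$
for integers $j\ge u_0$, where $\inf\emptyset=\infty$. On $\Omega_j$, every $x\in D_N$ satisfies
$$A^x_\tau\le\int_0^\tau g(u(s))\,ds\le\varepsilon u(\tau)\le\varepsilon(j+1).\tag{2.5}$$

Let $n=\lfloor j/(4d_0\log2)\rfloor$, so that $|D_n|\le Ce^{j/4}$. Let $\Omega_j'$ be the part of $\Omega_j$ on which $U(\tau,X^z_\tau)>j/2$ for some $z\in D_{n\wedge N}$. Markov's inequality for $E^z_{\tau\wedge T}$ and (2.5) give
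$$\mathbb P(\Omega_j')\le Ce^{j/4-j/2+\varepsilon j}\le Ce^{-j/8}.$$

On $\Omega_j$, some $x\in D_N$ has $U(\tau,X^x_\tau)\ge j$. So on $\Omega_j\setminus\Omega_j'$ we have $n<N$, and tameness gives $|X^x_\tau-X^{\pi_nx}_\tau|\ge c_\varepsilon e^{-\varepsilon j}$ for this $x$. By (2.1) and (2.5), estimate (2.3) applies to $Y^x=1_{\Omega_j}X^x_{\tau\wedge T}$ with $B_0=Ce^{\varepsilon j/(2q)}$. Hence
$$\mathbb P(\Omega_j\setminus\Omega_j')\le C\exp\Big(2p\varepsilon j+\frac{p\varepsilon j}q-\frac{(2p-d_0)j}{4d_0}\Big).$$

Summing over $j\ge u_0$ and using (2.4), we get $\mathbb P(\tau\le T)\le Ce^{-cu_0}$, with $C,c>0$ independent of $N$ and $u_0$. Let $N\to\infty$ and then $u_0\to\infty$. With $D=\bigcup_nD_n$, this shows
$$\Theta:=\sup_{x\in D}\sup_{t\le T}U(t,X^x_t)<\infty\quad\text{a.s.}$$

**Step 4: conclusion.** Put $\Xi=Tg(\Theta)$. Given $x\in K$, take $x_i\in D$ with $x_i\to x$. Since $A^{x_i}_T\le\Xi$ and $A^x_T<\infty$, (2.2) shows that $X^{x_i}\to X^x$ uniformly on $[0,T]$ in probability. Thus $\sup_tU(t,X^x_t)\le\Theta$, and so $A^x_T\le\Xi$, almost surely. Now (2.1) and (2.2) give (a).

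Choose $p'<p$ with $2p'>d_0$. By (a), the map $x\mapsto e^{-\Xi/(2q)}X^x$ has Lipschitz increments on $K$ in $L^{2p'}(\mathbb P;C([0,T],\mathbb R^d))$. Kolmogorov's continuity theorem for index sets with covering numbers $O(\varepsilon^{-d_0})$ gives (b).

For (c), apply (b) to the boundary sphere of a closed ball. Cut off the coefficients outside the ball $B_\rho$, leaving them unchanged inside. The resulting Lipschitz equation has a flow of homeomorphisms $\varphi^\rho_t$ [Ku, Theorem 4.5.1]. With probability tending to $1$ as $\rho\to\infty$, this flow keeps the sphere inside $B_\rho$ up to time $T$. A homeomorphism of $\mathbb R^d$ maps the ball to a compact set whose boundary is the image of the sphere. So the whole ball stays inside $B_\rho$, where the two equations agree. ∎

## 3. The positive applications

**Proposition 4.** *Let $\mu,\sigma$ be locally Lipschitz on $\mathbb R^d$. Let $\varrho\in C^2(\mathbb R^d,[1,\infty))$ be proper and Lipschitz, with $|\sigma^*\nabla\varrho|\le C$ and $\mathcal G\varrho\le C\varrho$. Let $L\ge1$ be nondecreasing with $\int^\infty ds/L(s)=\infty$. Suppose that, for some $r>d/2$, an admissible quadratic $V$ satisfies*
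$$\Lambda_rV(x,y)\le C\,L(\varrho(x)\vee\varrho(y))^2.$$
*Then Theorem 1 applies for every $T$, every compact $K$ and every $p\in(d/2,r)$. In particular the SDE is strongly complete.*

*Proof.* First replace $L(s)$ by $\max(L(s),1+s)$. By Cauchy condensation the integral still diverges. Then replace $1/L(s)$ by $\int_0^1\psi(v)L(s+v)^{-1}dv$, where $\psi$ is a smooth probability density supported in $(0,1)$. This increases $L$ and preserves monotonicity and divergence. The first two derivatives of $1/L$ are now $O(1/(1+s))$, so
$$L(s)\ge1+s,\qquad0\le L'(s)\le CL(s)^2/(1+s),\qquad|L''|\le CL^3.\tag{3.1}$$

Put $\Phi(s)=\int_0^sL$ and $U=\Phi(\varrho)$. Then
$$\mathcal EU=L(\varrho)\,\mathcal G\varrho+\tfrac12\big(L'(\varrho)+L(\varrho)^2\big)|\sigma^*\nabla\varrho|^2\le CL(\varrho)^2.$$
For any $q$, the first two conditions in (1.5) therefore hold with $H=C_qL(\varrho)^2$ and $g=C_q'(L\circ\Phi^{-1})^2$. Substituting $u=\Phi(s)$ gives $\int^\infty du/g(u)=\int^\infty ds/(C_q'L(s))=\infty$.

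Finally, $(\log L)'/\Phi'=L'/L^2\to0$. Hence $|\nabla U|\le C_\varepsilon e^{\varepsilon U}$ for every $\varepsilon>0$, and $U$ is tame. ∎

**Proof of Theorem 2(a).** Take $\varrho=\langle x\rangle$ and $V=|x-y|^2$ in Proposition 4. ∎

Only a one-sided bound on $D\mu$ was needed here. For $\sigma$ of linear growth one can take $\varrho=1+\log\langle x\rangle$. This allows $\Lambda_rV$ to grow like $(\log|x|\log\log|x|)^2$, where [SS, Proposition 2.3] allows $\log^2|x|$.

**Remark 5 (the weight is necessary).** Let $f(s)=(2+s^2)\log(2+s^2)$ and
$$dX_1=dW,\qquad dX_2=\sin\big(f(X_1)X_2\big)\,dt.$$
Then (1.8) holds with $L=\sqrt f$, so Proposition 4 applies. At $x_2=0$ we have $\partial X_{2,t}/\partial x_2=\exp\int_0^tf(x_1+W_s)\,ds$. This has no finite positive moment, because $\mathbb P(\min_{[t/2,t]}W\ge v)\ge ce^{-Cv^2}$ and $f(v)/v^2\to\infty$. By Fatou's lemma, the unweighted local Lipschitz estimate fails for all $t,p>0$. In particular (1.1) fails for every quadratic $V$ and all choices of $U_0,U_1,\bar U$.

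**Remark 6 (the test (1.4) is a special case).** For (1.3), let $L$ be a majorant of $(1\vee\sup_{[0,s]}|f'|)^{1/3}$ satisfying (3.1), with divergent integral. Put
$$\kappa=(1+|x|^2+|y|^2)^{1/2},\qquad z=x-y,\qquad \Delta=|x|^2-|y|^2,\qquad V=|z|^2+L(\kappa)^2\Delta^2.$$
Along two solutions,
$$d\Delta=-2\Delta\,dt+2\langle z,dW\rangle,\qquad \frac{d|z|^2}{dt}\le2L(\kappa)^3|\Delta||z|\le L(\kappa)^2V.$$
Also $\bar{\mathcal G}\kappa\le C$ and $|\bar G\kappa|\le C$. With (3.1), this gives $\bar{\mathcal G}V\le CL(\kappa)^2V$ and $|\bar GV|\le CL(\kappa)V$. So Proposition 4 applies with $\varrho=\langle x\rangle$ and $L(2\,\cdot)$.

**Proof of Theorem 3(a).** With $\kappa$ and $z$ as in Remark 6, take
$$V=\kappa z_1^2+z_2^2+z_3^2.$$
Since $\langle x,\mu(x)\rangle\le C|x|^2$, we have $\bar{\mathcal G}\kappa\le C\kappa$ and $|\bar G\kappa|\le C\kappa^\gamma$. Moreover
$$\|\sigma(x)-\sigma(y)\|\le C\kappa^{\gamma-1}|z|.$$
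For $|z|\le\kappa/4$ this follows by integrating $D\sigma$ along the segment, and otherwise from the growth bound on $\sigma$.

The quadratic terms of the drift contribute $2z_1(y_2z_3-y_3z_2)$ to $\bar{\mathcal G}(z_2^2+z_3^2)$. Using $|z_1|\le(V/\kappa)^{1/2}$ and $|z|\le V^{1/2}$, we obtain
$$\bar{\mathcal G}V\le C\big(V+\kappa|z_1||z|+\kappa^{2\gamma-1}|z|^2\big)\le C\kappa^{1/2}V,$$
$$|\bar GV|\le C\big(\kappa^\gamma z_1^2+\kappa^\gamma|z_1||z|+\kappa^{\gamma-1}|z|^2\big)\le C\kappa^{1/4}V.$$
Hence $\Lambda_rV\le C_r(\langle x\rangle^{1/2}+\langle y\rangle^{1/2})$ for every $r$.

The function $U_0=\langle x\rangle^{2-2\gamma}$ is tame, satisfies $\mathcal EU_0\le CU_0$, and dominates $\langle x\rangle^{1/2}$. So Theorem 1 applies with $U=U_0$, linear $g$, and arbitrary $q,r,T$. This gives strong completeness.

If $\gamma<3/4$, then $\langle x\rangle^{1/2}\le\varepsilon U_0+C_\varepsilon$ for every $\varepsilon>0$. So (1.1) holds for all $r,q_0,q_1,T$, with $U_1=\bar U=0$. Theorem 1(a) then holds with $\Xi=0$. ∎

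## 4. A blow-up mechanism

Fix smooth $2\pi$-periodic functions $a,b$ that vanish on $[-\pi/2,\pi/2]$ and satisfy
$$|a|\le1,\quad a(2\pi/3)=-1,\quad a(4\pi/3)=1,\qquad 0\le b\le1,\quad b=1\text{ on }[2\pi/3,4\pi/3].$$
Call a smooth $f:\mathbb R\to(0,\infty)$ *moderate* if $|f^{(j)}|\le C_jf$ for all $j$. Products and real powers of moderate functions are moderate. Consider
$$\begin{aligned}
d\theta&=(\omega(u)\xi+e_1)\,dt,\\
d\xi&=(\omega(u)\sin\theta+e_2)\,dt+\omega(u)^{1/2}a(\theta)\,dW^0,\\
du&=e_3\,dt+\ell(u)\,\omega(u)^{-1/2}\,b(\theta)\big(\cos(ku)\,dW^1+\sin(ku)\,dW^2\big).
\end{aligned}\tag{4.1}$$

**Proposition 7.** *There is a constant $\xi_*$ with the following property. Let $\omega,\ell$ be moderate, with*
$$\int_0^\infty\Big(\frac1\ell+\frac\ell\omega\Big)du<\infty.\tag{4.2}$$
*Then there is $k>0$ such that the following holds. Suppose an SDE on $\mathbb R^3$ with smooth coefficients takes the form (4.1) in a smooth chart*
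$$J:(\mathbb R/2\pi\mathbb Z)\times(-\xi_*,\xi_*)\times(u_*,\infty)\to\mathbb R^3,\qquad|J(\theta,\xi,u)|\ge e^u,$$
*where the functions $e_i(\theta,\xi,u)$ and their first derivatives are bounded. Then the SDE is explosive.*

The noise vanishes near the saddle of the pendulum, so a curve of initial points can always keep a piece waiting there. When a favourable stretch of noise occurs, part of that piece makes one revolution and returns across the saddle, with $u$ closer to a prescribed target. We then move the target to infinity in finite time.

### 4.1 The pendulum

Put $P=\xi+2\sin(\theta/2)$ and $Q=\xi-2\sin(\theta/2)$. Along the pendulum $\theta'=\xi$, $\xi'=\sin\theta$,
$$P'=P\cos(\theta/2),\qquad Q'=-Q\cos(\theta/2).\tag{4.3}$$
Translating $\theta$ by $2\pi$ interchanges $P$ and $Q$. On $\{|\theta|<\pi\}$ they are coordinates, and there we define the rectangles
$$R=\{|P|\le1,\ |Q|\le1\},\qquad R'=\{|P|\le2,\ |Q|\le\tfrac12\}.$$
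We have $|\theta|\le\pi/3$ on $R$ and $|\theta|<3/2$ on $R'$. On both, $\cos(\theta/2)\ge1/2$.

A *crossing* of a rectangle is a continuous path in it that joins the two faces on which $|P|$ is maximal. A *subpath* is a restriction to a closed parameter interval. Paths may carry the additional coordinate $u$.

**Lemma 8 (waiting).** *Consider a $C^1$ ODE near $R$ or $R'$, possibly with the additional variable $u$ moving at bounded speed. Assume $|P|'>0$ on the $P$-faces and $|Q|'<0$ on the $Q$-faces. Let $t>0$. Take a path in the rectangle whose endpoints reach opposite $P$-faces by time $t$ without having left it, for example a crossing. Then some subpath stays in the rectangle during $[0,t]$, and its image at time $t$ is a crossing.*

*Proof.* Let $I_\pm$ be the sets of parameters whose orbits reach the respective $P$-face by time $t$ without having left the rectangle. These sets are closed and nonempty. They are disjoint, because an orbit leaves immediately after reaching a $P$-face.

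Take the interval between a closest pair in $I_-\times I_+$. Orbits from its interior stay in the rectangle up to time $t$, since the field points inward on the $Q$-faces. By continuity, so do the orbits of its two endpoints. These therefore reach their faces exactly at time $t$. ∎

**Lemma 9 (one revolution).** *There are $M>0$ and a continuous piecewise linear function $h$ on $[0,M]$, with $h(0)=0$, such that the system*
$$\theta'=\xi,\qquad\xi'=\sin\theta+a(\theta)h'(s)\tag{4.4}$$
*has the following property. Every crossing of $R$ has a subpath whose time-$M$ image is within $1/16$, pointwise and in each of $\theta,\xi$, of a crossing of $R'+(2\pi,0)$.*

*Proof.* Let $\Sigma_\varkappa=\{2\pi/3\le\theta\le4\pi/3,\ |Q|\le\varkappa\}$. On $\{Q=0,\ 0<\theta<2\pi\}$ the pendulum satisfies $\theta'=2\sin(\theta/2)$, so these orbits converge to $(2\pi,0)$. We can therefore choose:

- $S_3$ and $\varkappa\in(0,1)$ such that the time-$S_3$ pendulum map sends $\Sigma_{2\varkappa}$ into $R'+(2\pi,0)$;
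- $S_2$ and $\varkappa'>0$ such that all points of $R$ with $P=1$ and $|Q|\le\varkappa'$ have $\theta>4\pi/3$ at time $S_2$;
- $S_1$ with $e^{-S_1/2}\le\min(\varkappa',\varkappa e^{-S_2}/2)$;
- $S_4=2\log(4e^{S_3}/\varkappa)$.

Start with any crossing of $R$, and pass to subpaths as follows.

1. Run the pendulum for time $S_1$. Lemma 8 and (4.3) give a crossing of $R$ with $|Q|\le e^{-S_1/2}$.
2. Run it for time $S_2$. A point with $P=0$ stays in $R$, the endpoint with $P=1$ ends beyond $\theta=4\pi/3$, and $|Q|\le\varkappa/2$ throughout. So some subpath of the image lies in $\Sigma_{\varkappa/2}$ and joins $\theta=2\pi/3$ to $\theta=4\pi/3$.
3. Apply the kick $\xi\mapsto\xi+\varkappa a(\theta)$. The path now lies in $\Sigma_{2\varkappa}$, and its endpoints have $Q\le-\varkappa/2$ and $Q\ge\varkappa/2$.
4. Run the pendulum for time $S_3$ and translate by $(-2\pi,0)$. The path lies in $R'$. At its endpoints $P$ has opposite signs, and $|P|\ge\varkappa e^{-S_3}/2$.
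5. Run it for time $S_4$. By (4.3) the endpoints reach opposite $P$-faces within this time, so Lemma 8 gives a crossing of $R'$.

Finally, replace the kick by (4.4) with $h'=\varkappa/\tau$ on an interval of length $\tau$, and put $h'=0$ elsewhere. As $\tau\to0$, the map over that interval converges to the kick, uniformly on compact sets. A small $\tau$ proves the lemma. ∎

Let $\bar\xi\ge8$ bound $|\xi|$ along all orbits of (4.4) that start in $R$. Put
$$\xi_*=\bar\xi+3,\qquad c_0=1/(2\bar\xi)\le1/16.$$
The orbits selected in Lemma 9 traverse $[2\pi/3,4\pi/3]$ with speed at most $\bar\xi$. They therefore satisfy
$$\int_0^Mb(\theta_s)\,ds\ge 2/\bar\xi=4c_0.\tag{4.5}$$

### 4.2 Favourable time slots

Write $\epsilon(v)=\ell(v)/\omega(v)$. The functions $1/\ell$ and $\epsilon$ are moderate and integrable on $(0,\infty)$, so they tend to $0$. In particular $\omega\to\infty$.

**Lemma 10.** *There are $k,p_0>0$, depending only on $\omega$ and $\ell$, such that the following holds with $\delta=\pi/(2k)$. Let $v$ be sufficiently large, and let $I$ be a deterministic time interval of length $M/\omega(v)$. Then there is an event of probability at least $p_0$, determined by the increments of $W$ in $I$, on which the following is true.*

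*For every $\beta\le\delta$, every crossing of $R$ with $|u-v|\le\beta$ has a subpath that the flow over $I$ maps to a crossing of $R$ (modulo $2\pi$) with*
$$|u-v|\le\max\big(\beta-c_0\epsilon(v),\ 3\delta/8\big).$$

*Proof.* Write $\epsilon=\epsilon(v)$. For a trajectory that starts at height $v+w$, with $|w|\le\delta$, put $u=v+w+\epsilon\eta$, so that $\eta_0=0$. Rescale $I$ to $[0,M]$, rescale $W$ accordingly, and rotate $(W^1,W^2)$ by the angle $kv$. This gives a standard Brownian motion $B$, independent of the starting point, and
$$\begin{aligned}
d\theta&=\big(\nu_1\xi+e_1/\omega(v)\big)ds,\\
d\xi&=\big(\nu_1\sin\theta+e_2/\omega(v)\big)ds+\nu_1^{1/2}a(\theta)\,dB^0,\\
d\eta&=\big(e_3/\ell(v)\big)ds+\nu_2\nu_1^{-1/2}b(\theta)\big(\cos\phi\,dB^1+\sin\phi\,dB^2\big).
\end{aligned}\tag{4.6}$$
Here $\nu_1=\omega(u)/\omega(v)$, $\nu_2=\ell(u)/\ell(v)$ and $\phi=k(u-v)$. The *frozen system* is (4.6) with the $e_i$ removed and with $\nu_1,\nu_2,\phi$ evaluated at $u=v+w$.

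*The frozen system.* Regard $\nu_1,\nu_2>0$ and $\phi$ as free parameters. For $f=a$ or $f=b$,
$$\int_0^sf(\theta)\,dB^i=f(\theta_s)B^i_s-\nu_1\int_0^sf'(\theta)\,\xi\,B^i\,ds'.$$
In the variables $\theta$ and $\xi-\nu_1^{1/2}a(\theta)B^0$, the first two equations become a locally Lipschitz ODE of linear growth. Hence the frozen solution is jointly continuous, in the uniform norm, in the initial point, the parameters and the path $B$.

At $\nu_1=\nu_2=1$ and $B=B^*:=(h(s),0,-s)$, the frozen solution is the solution of (4.4) together with
$$\eta_s=-\sin\phi\int_0^sb(\theta)\,ds'.$$
Call this the *reference solution*. By compactness there is $\delta_0>0$ with the following property. If $|\nu_1-1|$, $|\nu_2-1|$ and $\|B-B^*\|_\infty$ are at most $\delta_0$, then the frozen solution is within $c_0/2$ of the reference solution, for all starting points in $R$ and all $|\phi|\le\pi/2$.

Since $\omega$ and $\ell$ are moderate, we can fix $k\ge2$ so that $|w|\le\delta=\pi/(2k)$ implies $|\nu_i-1|\le\delta_0$ for all $v$. Put $2p_0=\mathbb P(\|B-B^*\|_\infty\le\delta_0)$, which is positive.

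*Comparison with (4.6).* Multiply the coefficients of both systems by a smooth cutoff that equals $1$ on $\{|\xi|\le\bar\xi+1,\ |\eta|\le M+1\}$ and is supported in $\{|\xi|\le\bar\xi+2,\ |\eta|\le M+2\}$. The resulting coefficients are Lipschitz in $(\theta,\xi,\eta,w)$, uniformly for large $v$. They differ by $O(\epsilon+1/\ell(v))=o(1)$ as $v\to\infty$.

Let $\Delta^z$ be the difference of the two solutions with data $z=(\theta_0,\xi_0,w)\in[-2,2]^2\times[-\delta,\delta]$. The Burkholder–Davis–Gundy and Gronwall inequalities give, uniformly in $z,z'$,
$$\big\|\sup\nolimits_s|\Delta^z_s|\big\|_8=o(1),\qquad\big\|\sup\nolimits_s|\Delta^z_s-\Delta^{z'}_s|\big\|_8\le C|z-z'|.$$
So the second norm is also $o(1)|z-z'|^{1/2}$. Since $8\cdot\frac12>3$, Kolmogorov's theorem shows that $\sup_{z,s}|\Delta^z_s|\to0$ in probability.

For large $v$, the event
$$\{\|B-B^*\|_\infty\le\delta_0\}\cap\{\sup\nolimits_{z,s}|\Delta^z_s|\le c_0/2\}$$
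therefore has probability at least $p_0$. On this event the cutoff is inactive for starting points in $R$. All trajectories of (4.6) from $R$ with $|w|\le\delta$ are then within $c_0$ of their reference solutions.

*The image of a crossing.* Take the subpath given by Lemma 9. Modulo $2\pi$, its true image is within $1/8$ of a crossing of $R'$ in each of $\theta,\xi$, and hence within $1/4$ in each of $P,Q$. So $|\theta|<\pi$ and $|Q|\le3/4$ along the image, while $P$ runs between values at most $-7/4$ and at least $7/4$. The image therefore contains a crossing of $R$.

It remains to bound the new value $w+\epsilon\eta_M$ of $u-v$. For large $v$ we have $\epsilon|\eta_M|\le\epsilon(M+1)\le\delta/24$.

- If $|w|\le\delta/3$, then $|w+\epsilon\eta_M|\le3\delta/8$.
- If $\delta/3\le|w|\le\delta$, then $\operatorname{sgn}(w)\sin(kw)\ge1/2$. By (4.5), $\operatorname{sgn}(w)\,\eta_M\le-2c_0+c_0=-c_0$. Hence $|w+\epsilon\eta_M|\le|w|-c_0\epsilon$. ∎

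### 4.3 Proof of Proposition 7

Put $v_n=v_0+n\delta/4$ and $\epsilon_n=\epsilon(v_n)$. Divide time into consecutive deterministic *stages* $n=0,1,\dots$. Stage $n$ consists of
$$m_n=\lceil2\delta/(c_0p_0\epsilon_n)\rceil$$
*slots* of length $M/\omega(v_n)$. Its duration is $t_n\le C/\ell(v_n)$.

Call a slot *good* if the event of Lemma 10 occurs in it, with $v=v_n$. These events are independent. By Chebyshev's inequality, stage $n$ has at least $\delta/(c_0\epsilon_n)$ good slots, except with probability at most $1/(p_0^2m_n)\le C\epsilon_n$.

By moderateness and (4.2), $\sum_nt_n$ and $\sum_n\epsilon_n$ tend to $0$ as $v_0\to\infty$. Let $C_0=\sup|e_3|$. Given $T,\varepsilon>0$, take $v_0$ so large that $\sum_nt_n\le T$, that $C_0t_n\le\delta/8$ for all $n$, and that with probability at least $1-\varepsilon$ every stage has the stated number of good slots. We work on that event.

In a slot that is not good, we wait. The noise vanishes in a neighbourhood of $R$, so there the flow follows the drift ODE. This holds almost surely for a countable dense set of starting points, and hence for all of them by continuity. Along this ODE,
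$$\dot P=\omega(u)P\cos(\theta/2)+O(1),\qquad\dot Q=-\omega(u)Q\cos(\theta/2)+O(1),\qquad|\dot u|\le C_0.$$
So Lemma 8 applies if $v_0$ is large.

Start from the smooth crossing $\Gamma=\{(\theta,\xi)\in R:Q=0\}\times\{u=v_0\}$. Suppose that at the beginning of stage $n$ we have a crossing of $R$ with $|u-v_n|\le3\delta/4$. Use Lemma 10 in the good slots and Lemma 8 in the others. By induction, after $j$ slots, of which $G_j$ were good, we have a crossing of $R$ with
$$|u-v_n|\le\max\big(3\delta/4-c_0\epsilon_nG_j,\ 3\delta/8\big)+C_0jM/\omega(v_n).$$
This bound never exceeds $7\delta/8$, so Lemma 10 remains applicable. At the end of the stage it is at most $\delta/2$. Thus $|u-v_{n+1}|\le3\delta/4$, and the next stage can begin.

The construction selects a nested sequence of nonempty compact parameter intervals of $\Gamma$. Take a point in their intersection. Its trajectory satisfies $u\ge v_n-\delta$ at time $t_0+\dots+t_n\le T$, for every $n$. Since $|J|\ge e^u$, it explodes by time $T$. ∎

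## 5. The counterexamples

### Proof of Theorem 2(b)

Let $f(u)=1_{\{u\ge0\}}e^u/L(e^u)$, which is integrable. Define
$$1/\ell=f*\operatorname{sech},\qquad\omega=e^{2u}\ell^2.$$
Since $\operatorname{sech}$ is moderate, so are $\ell$ and $\omega$. The function $1/\ell$ is bounded and integrable, and $\ell/\omega=e^{-2u}/\ell$. So (4.2) holds.

For $u\ge1$, monotonicity of $L$ gives $f\ge f(u)/e$ on $[u-1,u]$. Hence $1/\ell(u)\ge cf(u)$, and
$$c\le\omega(u)^{1/2}=e^u\ell(u)\le CL(e^u)\qquad(u\ge1).\tag{5.1}$$

Take (4.1) with $e_i=0$ and with $k$ from Proposition 7. Multiply all coefficients by a smooth cutoff $\chi_1(\xi)\chi_2(u)$ that equals $1$ on $\{|\xi|\le\xi_*,\ u\ge2\}$ and is supported in $\{|\xi|\le\xi_*+1,\ u\ge1\}$. Transport this equation by Itô's formula through the embedding
$$J(\theta,\xi,u)=\big(\omega(u)^{-1/2}e^\xi\cos\theta,\ \omega(u)^{-1/2}e^\xi\sin\theta,\ e^u\big).$$
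The image of the support is closed in $\mathbb R^3$. So extension by zero gives smooth coefficients $\mu,\sigma$.

On the support, $J_1$, $J_2$ and all their derivatives are $O(\omega^{-1/2})$. In (4.1) the drift is $O(\omega)$ and the diffusion is $O(\omega^{1/2})$. The $u$-equation has no drift, and its diffusion is $O(e^{-u})$. Therefore
$$\mu_1,\mu_2=O(\omega^{1/2}),\qquad\mu_3=O(e^{-u}),\qquad\sigma=O(1),$$
and the first derivatives with respect to $(\theta,\xi,u)$ obey the same bounds.

In particular, $\sigma$ and $\langle x,\mu(x)\rangle$ are bounded. Since $\|D(J^{-1})\|=O(\omega^{1/2})$, (5.1) gives
$$\|D\mu\|+\|D\sigma\|^2\le C\omega\le CL(|x|)^2.$$
Thus (1.8) holds, and Proposition 7 applies with $u_*=2$. ∎

### Proof of Theorem 3(b)

Let $\gamma\in(3/4,1]$, and put
$$\omega(u)=\lambda_1^{1/2}e^{u/2},\qquad\ell(u)=e^{(\gamma-3/4)u},\qquad J(\theta,\xi,u)=\big(\omega(u)\xi,\ e^u\sin\theta,\ -e^u\cos\theta\big).$$
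Then (4.2) holds. Take $k$ from Proposition 7. Write
$$\rho=e^u=(x_2^2+x_3^2)^{1/2},\qquad\varsigma=\ell\,\omega^{-1/2}=\lambda_1^{-1/4}\rho^{\gamma-1},\qquad Y=(x_1/2,\ x_2,\ x_3).$$

Let $\chi=\chi_1(x_1/\rho)\chi_2(\rho)$ be a smooth cutoff that equals $1$ on $\{|x_1|\le\rho,\ \rho\ge2\}$ and is supported in $\{|x_1|\le2\rho,\ \rho\ge1\}$. Define the three columns of $\sigma$ by
$$\sigma^0=\chi\,\omega^{3/2}a(\theta)\,(1,0,0),\qquad\sigma^1=\chi\,\varsigma\,b(\theta)\cos(ku)\,Y,\qquad\sigma^2=\chi\,\varsigma\,b(\theta)\sin(ku)\,Y.$$
On the support, $\rho$ is comparable to $\langle x\rangle$, and the gradients of $\theta$, $u$ and $\chi$ are $O(1/\rho)$. Also $\omega^{3/2}=O(\rho^{3/4})$ and $\varsigma|Y|=O(\rho^\gamma)$. So $\sigma$ is smooth and has order $\gamma$.

For large $u_*$ we have $\chi=1$ on $\{|\xi|<\xi_*,\ u>u_*\}$. We compute the equation there.

In the direction $(1,0,0)$, the coordinates $\theta$ and $u$ are constant, and $\xi$ is linear with slope $1/\omega$. At the point $x+tY(x)$ the coordinates are
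$$\theta,\qquad\xi\,(1+t/2)(1+t)^{-1/2}=\xi\big(1+t^2/8+O(t^3)\big),\qquad u+\log(1+t).$$
So the noise terms are exactly those of (4.1). The Itô corrections for $\theta,\xi,u$ are $0$, $\varsigma^2b^2\xi/8$ and $-\varsigma^2b^2/2$ respectively.

Inserting the Lorenz drift and using $\omega^2=\lambda_1\rho$, we obtain (4.1) with
$$\begin{aligned}
e_1&=\lambda_2\frac{x_1}\rho\cos\theta+(\lambda_3-1)\sin\theta\cos\theta,\\
e_2&=\big(-\lambda_1-e_0/2+\varsigma^2b^2/8\big)\xi,\\
e_3&=e_0-\varsigma^2b^2/2,
\end{aligned}$$
where
$$e_0=\lambda_2\frac{x_1}\rho\sin\theta-\sin^2\theta-\lambda_3\cos^2\theta.$$
Here $x_1/\rho=\lambda_1^{1/2}\xi e^{-u/2}$ and $\gamma\le1$. So the $e_i$ and their first derivatives are bounded, and Proposition 7 shows that the equation is explosive. ∎
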